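\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\K}{\mathrm{K}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Affine monoids as endomorphism monoids]
{A short proof that affine algebraic monoids are endomorphism monoids of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perepechko's theorem that every affine algebraic
monoid, with a zero adjoined, is the endomorphism monoid of a
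finite-dimensional algebra. Our algebra is obtained by adding one basis
vector to a commutative associative nilpotent algebra.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$, with no restriction on the
characteristic. An \emph{affine algebraic monoid} is a monoid which is an
affine variety, possibly reducible, and whose product is a morphism. We use
the standard fact that such a monoid is isomorphic, for some $d\ge1$, to a
Zariski closed submonoid of the matrix monoid $\Mat_d=\Mat_{d\times d}(\K)$
containing the identity matrix $E$; see \cite[Theorem 3.8]{R}.

An \emph{algebra} is a vector space with an arbitrary bilinear product. Angle
brackets denote linear span, and for subspaces $B,C$ of an algebra we write
$BC=\spn{bc\mid b\in B,\ c\in C}$. The linear operators on a
finite-dimensional algebra $A$ that preserve its product form an affine
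algebraic monoid $\End(A)$, which always contains the zero operator $\z$.

Gordeev and Popov \cite{GP} proved that every affine algebraic group is the
automorphism group of a finite-dimensional simple algebra. Perepechko
\cite[Theorem 1.1]{Pe} found the following counterpart for monoids. The
purpose of this note is to simplify its proof.

\begin{theorem}[Perepechko]\label{main}
Let $M$ be an affine algebraic monoid. Then there are a finite-dimensional
algebra $A$ and an isomorphism of algebraic monoids
$\End(A)\cong M\sqcup\{\z\}$, the point $\z$ being an isolated component of
$\End(A)$.
\end{theorem}

\begin{example}
Let $M=\{g\in\K\mid g^3=g\}$. Take the polynomials in $t,x$ without constant
term, modulo $x^3-t^2x$ and all monomials of degree at least $4$. Add a basis
vector $e$ with
\[
ee=e+t,\qquad et=t,\qquad te=0,\qquad ex=xe=x,
\]
and let $e$ annihilate the monomials of degrees $2$ and $3$ on both sides. By
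Proposition~\ref{End} below, the nonzero endomorphisms of this
nine-dimensional algebra are given by $e\mapsto e$, $t\mapsto t$,
$x\mapsto gx$, where $g\in M$.
\end{example}

We keep the two-step plan of \cite{GP} and \cite{Pe}. In
Section~\ref{algebras} a subspace $S$ is recorded in the top-degree relations
of a nilpotent algebra, which is then enlarged so that its nonzero
endomorphisms form the normalizer of $S$. In Section~\ref{normalizers} we
write $M$ as such a normalizer. The idea of singling out subspaces through
multiplication by an added element $e$ also comes from those papers.

The difference lies in the algebra. That of \cite{Pe}, which Milne \cite{Mi}
also uses to treat group schemes, is a truncated tensor algebra with four
added basis vectors and six eigenvalue parameters. Its endomorphisms are
found by solving a quadratic system for its idempotents, and the equations of
$M$ have to be carried into a single tensor power through a chain of
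equivariant maps. We use a truncated polynomial algebra, one added vector and
no parameters. Commutativity of polynomials and the relation $ee=e+t$ force a
nonzero endomorphism to fix $e$ and $t$, and the equations of $M$ need only
be homogenized.

\section{Two auxiliary algebras}\label{algebras}

\subsection{Algebra $N(S)$}
Let $X=(x_{ij})$ be a $d\times d$ matrix of variables, let $t$ be one more
variable, and let $F_k\subset\K[t,X]$ be the space of forms of degree $k$.
The monoid $\Mat_d$ acts on $\K[t,X]$ by the degree-preserving substitutions
\[
(g\cdot f)(t,X)=f(t,Xg).
\]
Fix an integer $r\ge3$ and a subspace $S\subseteq F_r$. The \emph{normalizer}
of $S$ is the closed submonoid
\[
(\Mat_d)_S=\{g\in\Mat_d\mid g\cdot S\subseteq S\}.
\]
It acts by endomorphisms on the finite-dimensional algebra
\[
N=N(S)=\Bigl(\bigoplus_{k\ge1}F_k\Bigr)\Big/
\Bigl(S\oplus\bigoplus_{k>r}F_k\Bigr).
\]
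This algebra is commutative and associative, and $N^{r+1}=0$. Let $V$ be the
span of all the $x_{ij}$, and let $U=\spn{x_{11},\dots,x_{1d}}$ be the span of
the first row. Then
\[
N=\spn{t}\oplus V\oplus N^2.
\]
Since $r\ge3$, there are no relations in degree $2$. Hence for $n\in N$
\begin{equation}\label{ann}
tn=0\quad\Longrightarrow\quad n\in N^2.
\end{equation}

\subsection{Algebra $A(S)$}
Extend the product of $N$ to the space $A=A(S)=\spn{e}\oplus N$ by the rules
\begin{equation}\label{table}
\begin{gathered}
ee=e+t,\qquad et=t,\qquad te=0,\qquad eN^2=N^2e=0,\\
x_{ij}e=\begin{cases}x_{i+1,j},&i<d,\\ x_{1j},&i=d,\end{cases}
\qquad\quad
ex_{ij}=\begin{cases}0,&i<d,\\ x_{1j},&i=d.\end{cases}
\end{gathered}
\end{equation}
Thus $N$ is an ideal, $A/N\cong\K$, and
\[
Ne=V,\qquad eV=U,\qquad A^2=A.
\]
The last equality holds because $A^2$ contains $N^2$, $V$, $t=et$ and
$e=ee-et$. The operator $s\mapsto es-se$ on $N$ fixes $t$, sends $x_{ij}$ to
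$-x_{i+1,j}$ for $i<d$, and kills $N^2$ and all $x_{dj}$. Its $d$th power
therefore has image $\spn{t}$. In particular, for $s\in N$
\begin{equation}\label{fixed}
es-se=s\quad\Longrightarrow\quad s\in\spn{t}.
\end{equation}

For $g\in(\Mat_d)_S$ let $\sigma_g$ be the linear operator on $A$ that fixes
$e$ and acts on $N$ as $g$ does.

\begin{proposition}\label{End}
The map $g\mapsto\sigma_g$ is an isomorphism of algebraic monoids from
$(\Mat_d)_S$ onto $\End(A)\setminus\{\z\}$, and $\z$ is an isolated point of
$\End(A)$.
\end{proposition}

\begin{proof}
The operator $\sigma_g$ is multiplicative on $N$, fixes $e$ and $t$, and
preserves $N^2$. On $V$ it acts on the column index of $x_{ij}$, whereas both
multiplications by $e$ act on the row index. So it respects \eqref{table},
and $\sigma_g\in\End(A)\setminus\{\z\}$.

Conversely, let $\sigma\in\End(A)\setminus\{\z\}$. As $N$ is nilpotent and
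$A/N$ is a field, $\sigma(N)\subseteq N$. The induced endomorphism of the
$\K$-algebra $A/N\cong\K$ is zero or the identity. In the first case
$\sigma(A)=\sigma(A)^2$ lies in the nilpotent algebra $N$, which forces
$\sigma=\z$. Hence $\sigma(e)=e+n$ and $\sigma(t)=s$ with $n,s\in N$.

We claim that $s=t$ and $n=0$. Applying $\sigma$ to $et=t$, $te=0$ and
$ee=e+t$ gives
\begin{equation}\label{three}
es+ns=s,\qquad se+sn=0,\qquad (en-n)+ne+n^2=s-t.
\end{equation}
Since $ns=sn$, the first two equations yield $es-se=s$, so $s\in\spn{t}$ by
\eqref{fixed}. In the third equation the right side now lies in $\spn{t}$,
while $en-n$, $ne$ and $n^2$ lie in $V\oplus N^2$. Therefore $s=t$. The second
equation becomes $tn=0$, so $n\in N^2$ by \eqref{ann}. The third then reads
$n^2=n$, and $n=0$ by nilpotency.

Since $\sigma(e)=e$, we have $\sigma(V)=\sigma(N)e\subseteq V$ and
$\sigma(U)=e\,\sigma(V)\subseteq U$. Thus there is a matrix $g\in\Mat_d$ such
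that
\[
\sigma(x_{ij})=\sum_{k=1}^d x_{ik}g_{kj}=g\cdot x_{ij}
\]
for $i=1$ and all $j$. Repeated right multiplication by $e$ gives the same
formula for all $i$. As $t$ and the $x_{ij}$ generate $N$, the map $\sigma$
takes the class in $N$ of a polynomial $f$ to the class of $g\cdot f$. For
$f\in S$ this says that $g\cdot f\in S$. So $g\in(\Mat_d)_S$ and
$\sigma=\sigma_g$.

Finally, $g\mapsto\sigma_g$ is a homomorphism given by polynomials, and its
inverse is regular because $g$ is the matrix of $\sigma_g|_U$. The
coefficient of $e$ in $\sigma(e)$ is a regular function on $\End(A)$, equal to
$0$ at $\z$ and to $1$ elsewhere. Hence $\z$ is isolated.
\end{proof}

\section{Affine monoids as normalizers of spaces of forms}\label{normalizers}

The next argument is the classical one from the proof of Chevalley's
stabilizer theorem. It is applied to monoids in \cite[Proposition 3.1]{Pe},
where a vector $p_2$ plays the homogenizing role of our $t$.

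\begin{proposition}\label{norm}
Let $M\subseteq\Mat_d$ be a closed submonoid containing $E$. Then
$M=(\Mat_d)_S$ for some $r\ge3$ and some subspace $S\subseteq F_r$.
\end{proposition}

\begin{proof}
Let $M$ be the zero set of $h_1,\dots,h_l\in\K[X]$. Choose $r\ge3$ not less
than their degrees, and put
\[
S=\{f\in F_r\mid f(1,m)=0\text{ for all }m\in M\}.
\]
If $g\in M$ and $f\in S$, then $(g\cdot f)(1,m)=f(1,mg)=0$ for all $m\in M$,
so $g\cdot f\in S$. Conversely, if $g\cdot S\subseteq S$, then
$f(1,g)=(g\cdot f)(1,E)=0$ for all $f\in S$. Taking $f=t^rh_i(X/t)$ gives
$h_i(g)=0$ for every $i$, that is, $g\in M$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Embed $M$ in $\Mat_d$ as a closed submonoid containing $E$, and take $S$ from
Proposition~\ref{norm}. By Proposition~\ref{End}, the algebra $A(S)$ has the
required properties.\qed

\begin{remark}
Milne \cite[Theorem 1]{Mi} shows that every affine group scheme $G$ of finite
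type over a field with at least $8$ elements is the automorphism group scheme
of a finite-dimensional algebra. Since \eqref{table} involves no choice of
scalars, our construction gives this over any field $\K$.

Indeed, embed $G$ in some $\mathrm{GL}_{d-1}$, $d\ge2$, and then as a closed
subscheme in $\Mat_d$ by $g\mapsto\operatorname{diag}(g,\det g^{-1})$. Let its
ideal $I$ be generated in degrees at most $r$, where $r\ge3$. Put
$S=\{f\in F_r\mid f(1,X)\in I\}$ and $A=A(S)$. Let $R$ be a commutative
associative unital $\K$-algebra. The proof of Proposition~\ref{norm}, with $m$
running over the points of $G$ in all commutative $R$-algebras, shows that
$G(R)$ is the normalizer of $S\otimes R$. For $\sigma\in\Aut_R(A\otimes R)$,
replace the second paragraph of the proof of Proposition~\ref{End} by the
following. The commutators of $A\otimes R$ generate the ideal $N\otimes R$,
since $t=et-te$ and $x_{2j}=x_{1j}e-ex_{1j}$. So $\sigma$ preserves this ideal
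and induces an $R$-algebra automorphism of the quotient $R$, which must be
the identity. The first, third and fourth paragraphs hold over $R$ unchanged
and give $\Aut_R(A\otimes R)\cong G(R)$, naturally in $R$.
\end{remark}

\end{document}
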